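\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\vbl}{vbl}

\title{The computable Lov\'asz Local Lemma without resampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Rumyantsev's computable version of the infinite Lov\'asz Local Lemma. Earlier proofs analyse an infinite run of the Moser--Tardos resampling algorithm. We instead fix the variables one at a time, never revising a choice, so that a limit of ratios of independence polynomials stays positive. Convexity shows that this limit is computable. The intermediate value theorem shows that the resulting assignment avoids every bad event.
\end{abstract}

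\section{Introduction}

Let $P_0,P_1,\dots$ be independent random variables with finite ranges. Let $\cA=\{A_0,A_1,\dots\}$ be a family of events, each $A\in\cA$ determined by a finite set $\vbl(A)$ of variables. Two distinct events are \emph{adjacent} if they share a variable, and $\Gamma(A)$ is the set of events adjacent to $A$. The system is \emph{effectively presented} if:
\begin{itemize}
\item given $i$, one can compute the range of $P_i$ and, to any precision, its distribution;
\item given $j$, one can compute $\vbl(A_j)$ and the list of evaluations that belong to $A_j$;
\item each $P_i$ is involved in finitely many events, whose list can be computed from $i$.
\end{itemize}

\begin{theorem}[Rumyantsev \cite{R}]
Suppose that the system is effectively presented, and that a rational $\eps\in(0,1)$ and a function $x\colon\cA\to(0,1)$ satisfy
\begin{equation}\tag{$*$}\label{lll}
\Pr[A]\le(1-\eps)\,x(A)\prod_{B\in\Gamma(A)}(1-x(B))
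\qquad\text{for all }A\in\cA .
\end{equation}
Then some computable evaluation of the variables avoids all events in $\cA$.
\end{theorem}

This is Theorem~2 of \cite{R}. There $x$ is also assumed to be rational-valued and computable, which we shall not need.

\paragraph{Previous proofs.}
Rumyantsev's proof answered a question of Fortnow. It runs the Moser--Tardos algorithm \cite{MT} on the infinite system, and relies on the internal estimates of \cite{MT}. The simplest complete proof we know is the exposition of this argument by Rumyantsev and Shen \cite{RS}. It has five parts:
\begin{enumerate}
\item witness trees are constructed from the log of resamplings;
\item the probability of each tree is bounded using a table of random values;
\item these bounds are summed by comparison with a Galton--Watson process;
\item a stopping-time estimate and a proof that late resamplings have large trees give effective almost sure convergence;
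\item the limit distribution is shown to be computable, and a computable point is extracted from its support.
\end{enumerate}
Mourad's lefthanded generalisation \cite{M} also uses resampling and witness trees.

\paragraph{What is new.}
Our contribution is a proof that needs no random process, and hence none of parts 1--4. The limit distribution in part~5 is replaced by an explicit formula, \eqref{M} below. The proof consists of two short inductions on one recurrence, a finite expansion, and a continuity argument. All of it is in Section~2. It quotes no result from the literature, not even the finite Local Lemma.

\paragraph{Sources of the ideas.}
The polynomial $Z$ used below was connected to the Local Lemma by Shearer \cite{Sh}. Lemma~\ref{bound} is the induction of Erd\H os and Lov\'asz \cite{EL} in its polynomial form, and the continuity argument of Section~\ref{correct} is a standard one for this polynomial; see Scott and Sokal \cite{SS} for both. For \emph{finite} systems, Harvey, Srivastava and Vondr\'ak \cite{HSV} introduced the idea of fixing variables one at a time with $Z$ as a guide. Following Weitz \cite{W}, they also proved correlation decay for ratios of its values. Lemma~\ref{decay} is a crude form of such decay, which we obtain directly from convexity. Following a branch on which a computable function stays positive is as in \cite{R}.

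The step that handles infinite systems is to divide the conditioned polynomial by the \emph{unconditioned} one and pass to the limit. Quantitative estimates are then needed only for the original probabilities, and no slack has to be maintained as variables are fixed.

\section{The proof}

Put $\alpha=1-\eps$ and $p(A)=\Pr[A]$. The letters $S,T,U,V$ denote finite subsets of $\cA$, and $S-A$ means $S\setminus\{A\}$. A set of events is \emph{stable} if no two of its members are adjacent. For weights $w\colon\cA\to[0,\infty)$ define
\[
Z_w(S)=\sum_{\substack{I\subseteq S\\ I\text{ stable}}}(-1)^{|I|}\prod_{A\in I}w(A),
\qquad Z=Z_p .
\]
Thus $Z_w(\varnothing)=1$. Splitting the sum according to whether $A\in I$ gives
\begin{equation}\label{rec}
Z_w(S)=Z_w(S-A)-w(A)\,Z_w\bigl((S-A)\setminus\Gamma(A)\bigr)
\qquad(A\in S).
\end{equation}

\subsection{Ratios depend little on distant events}

Let
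\[
r(A,S)=1-\frac{Z(S)}{Z(S-A)},
\]
which is $0$ when $A\notin S$. If $Z$ is positive on all subsets of $S$, then for any $U=\{B_1,\dots,B_d\}$ we have the telescoping product
\begin{equation}\label{tel}
\frac{Z(S\setminus U)}{Z(S)}
=\prod_{i=1}^d\frac1{1-r\bigl(B_i,\,S\setminus\{B_1,\dots,B_{i-1}\}\bigr)} .
\end{equation}
For each event $A$ fix a listing $B_1,\dots,B_d$ of $\Gamma(A)$, and write
\[
S_i=S\setminus\{A,B_1,\dots,B_{i-1}\},
\qquad
f_A(y_1,\dots,y_d)=p(A)\prod_{i=1}^d\frac1{1-y_i}.
\]
Suppose that $A\in S$ and that $Z$ is positive on all proper subsets of $S$. Dividing \eqref{rec} by $Z(S-A)$ and applying \eqref{tel} to $S-A$ gives
\begin{equation}\label{ratio}
r(A,S)=f_A\bigl(r(B_1,S_1),\dots,r(B_d,S_d)\bigr).
\end{equation}
On $[0,1)^d$ the function $f_A$ is nonnegative and nondecreasing in each argument. It is also convex, being $p(A)$ times the exponential of the convex function $-\sum_i\log(1-y_i)$. Hypothesis \eqref{lll} says that
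\begin{equation}\label{hyp}
f_A\bigl(x(B_1),\dots,x(B_d)\bigr)\le\alpha\,x(A).
\end{equation}

\begin{lemma}\label{bound}
For all $S$ and $A$ we have $Z(S)>0$ and $0\le r(A,S)\le\alpha\,x(A)$.
\end{lemma}

\begin{proof}
Use induction on $|S|$. The claims are trivial for $S=\varnothing$, and the bound on $r$ is trivial for $A\notin S$. Let $A\in S$. By induction, \eqref{ratio} applies and $0\le r(B_i,S_i)\le x(B_i)$. Monotonicity and \eqref{hyp} give $0\le r(A,S)\le\alpha x(A)<1$. Hence $Z(S)=(1-r(A,S))\,Z(S-A)>0$.
\end{proof}

\begin{lemma}\label{decay}
If $S$ and $T$ contain the same events at distance less than $m$ from $A$ in the adjacency graph, then $|r(A,S)-r(A,T)|\le\alpha^m$.
\end{lemma}

\begin{proof}
Since $r\ge0$ and $x<1$, by symmetry it suffices to prove
\[
r(A,S)\le(1-\alpha^m)\,r(A,T)+\alpha^m x(A).
\]
For $m=0$ this follows from Lemma~\ref{bound}. Assume it for $m$, and let $S$ and $T$ agree at distance less than $m+1$ from $A$. If $A\notin S$, the left side is $0$. Otherwise $A$ lies in both sets, and $S_i$ and $T_i$ agree at distance less than $m$ from $B_i$. Therefore
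\begin{align*}
r(A,S)
&\le f_A\Bigl(\bigl((1-\alpha^m)\,r(B_i,T_i)+\alpha^m x(B_i)\bigr)_{i=1}^d\Bigr)
&&\text{by \eqref{ratio}, induction, monotonicity,}\\
&\le(1-\alpha^m)\,r(A,T)+\alpha^{m+1}x(A)
&&\text{by convexity, \eqref{ratio}, \eqref{hyp},}\\
&\le(1-\alpha^{m+1})\,r(A,T)+\alpha^{m+1}x(A). &&\qedhere
\end{align*}
\end{proof}

\subsection{Constructing the evaluation}

A \emph{prefix} $\sigma$ of length $k$ is a list of values for $P_0,\dots,P_{k-1}$. Let $p_\sigma(A)$ be the probability of $A$ when these variables are set to $\sigma$ and the others remain random. Put $\cA_n=\{A_0,\dots,A_n\}$ and
\begin{equation}\label{M}
M(\sigma)=\lim_{n\to\infty}\frac{Z_{p_\sigma}(\cA_n)}{Z(\cA_n)} .
\end{equation}

\begin{lemma}\label{comp}
This limit exists and can be computed from $\sigma$ to any given precision.
\end{lemma}

\begin{proof}
Compute the finite set $F$ of events that involve a variable fixed by $\sigma$. Outside $F$ we have $p_\sigma=p$. For $\cA_n\supseteq F$, grouping the stable sets by their intersection $I$ with $F$ gives
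\[
\frac{Z_{p_\sigma}(\cA_n)}{Z(\cA_n)}
=\sum_{\substack{I\subseteq F\\ I\text{ stable}}}(-1)^{|I|}
\Bigl(\prod_{A\in I}p_\sigma(A)\Bigr)\frac{Z(\cA_n\setminus U_I)}{Z(\cA_n)},
\qquad U_I=F\cup\bigcup_{A\in I}\Gamma(A).
\]
By \eqref{tel}, the right side is an explicit polynomial in finitely many quantities of the form $1/(1-r(B,\cA_n\setminus V))$. The polynomial and the pairs $(B,V)$ are computable from $\sigma$ and do not depend on $n$.

Each number $r(B,\cA_n\setminus V)$ is computable from its definition, and lies in $[0,\alpha]$ by Lemma~\ref{bound}. Given $m$, we can list the finitely many events at distance less than $m$ from $B$, and find $n_0$ such that $\cA_{n_0}$ contains them all. By Lemma~\ref{decay}, the numbers $r(B,\cA_n\setminus V)$ with $n\ge n_0$ differ from one another by at most $\alpha^m$. So they converge to a limit in $[0,\alpha]$ that we can compute to any precision. Substituting these limits gives $M(\sigma)$.
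\end{proof}

Let $\sigma$ have length $k$, and let $\sigma a$ denote its extension by the value $a$ of $P_k$. The weights $p_\sigma$ and $p_{\sigma a}$ differ only on events that involve $P_k$. These events are pairwise adjacent, so a stable set contains at most one of them. Hence, with all other weights held fixed,
\begin{equation}\label{aff}
Z_w(S)\text{ is an affine function of the vector }\bigl(w(A)\bigr)_{A:\ P_k\in\vbl(A)} .
\end{equation}
Since $p_\sigma=\sum_a\Pr[P_k=a]\,p_{\sigma a}$, it follows that
\[
M(\sigma)=\sum_a\Pr[P_k=a]\,M(\sigma a).
\]
So if $M(\sigma)>0$, then $M(\sigma a)>0$ for some $a$. By Lemma~\ref{comp} we can find such an $a$: approximate all the $M(\sigma a)$ more and more closely until one is seen to be positive.

The empty prefix has $M=1$. Starting from it and repeating this step, we obtain a computable evaluation $\omega$ whose prefixes $\sigma_0,\sigma_1,\dots$ all satisfy $M(\sigma_j)>0$.

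\subsection{The evaluation avoids every event}\label{correct}

Fix $A\in\cA$, and choose $k\ge1$ so that $\sigma_k$ fixes all variables of $A$. By \eqref{M} and Lemma~\ref{bound}, for large enough $n$ the set $S=\cA_n$ contains $A$ and satisfies
\[
Z_{p_{\sigma_j}}(S)>0\qquad(j=0,\dots,k).
\]
Let $w_t$, for $0\le t\le k$, be the path of weights that has $w_j=p_{\sigma_j}$ at integers $j$ and is linear in between. By \eqref{aff}, $Z_{w_t}(S)$ is affine on each interval $[j,j+1]$. It is therefore positive for all $t$.

We claim that the continuous function
\[
g(t)=\min_{T\subseteq S}Z_{w_t}(T)
\]
never vanishes. Suppose that $g(t)=0$. Then $Z_{w_t}$ is nonnegative on all subsets of $S$, so by \eqref{rec} adding an element of $S$ to such a subset cannot increase $Z_{w_t}$. The minimum is thus attained at $T=S$. This gives $Z_{w_t}(S)=0$, a contradiction.

By Lemma~\ref{bound}, $g(0)>0$. The intermediate value theorem now gives $g(k)>0$, and in particular
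\[
1-p_{\sigma_k}(A)=Z_{w_k}(\{A\})>0 .
\]
If $A$ occurred under $\omega$, then $p_{\sigma_k}(A)$ would equal $1$. So $\omega$ avoids $A$, and the theorem is proved. \qed

\section{Two remarks}

\paragraph{Uniformity.}
The construction is a single algorithm whose input is $\eps$ and the presentation of the system. The function $x$ appears only in the analysis. The slack is what makes $\alpha^m$ tend to $0$ in Lemma~\ref{decay}; we make no claim about $\eps=0$.

\paragraph{Shearer's condition.}
The same proof works if \eqref{lll} is replaced by Shearer's condition with slack, namely $Z_{p/\alpha}(S)>0$ for all finite $S$. To see this, define $\hat r(A,S)$ like $r(A,S)$, but with the weights $p/\alpha$. Then $0\le\hat r<1$ by \eqref{rec}, and \eqref{ratio} for these weights reads
\[
f_A\bigl(\hat r(B_1,S_1),\dots,\hat r(B_d,S_d)\bigr)=\alpha\,\hat r(A,S)
\qquad(A\in S).
\]
Use this in place of \eqref{hyp}. Lemmas~\ref{bound} and~\ref{decay} and their proofs then hold with $\hat r(A,S)$ in place of $x(A)$, and $\hat r(B_i,S_i)$ in place of $x(B_i)$. The rest of the proof does not mention $x$.

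\begin{thebibliography}{9}

\bibitem{EL}
P.~Erd\H os and L.~Lov\'asz,
Problems and results on 3-chromatic hypergraphs and some related questions,
in \emph{Infinite and Finite Sets}, Colloq. Math. Soc. J\'anos Bolyai 10, North-Holland, 1975, 609--627.

\bibitem{HSV}
N.~J.~A. Harvey, P.~Srivastava and J.~Vondr\'ak,
Computing the independence polynomial: from the tree threshold down to the roots,
\emph{Proc. SODA 2018}. arXiv:1608.02282.

\bibitem{MT}
R.~A. Moser and G.~Tardos,
A constructive proof of the general Lov\'asz Local Lemma,
\emph{J. ACM} 57(2) (2010), Article 11. arXiv:0903.0544.

\bibitem{M}
D.~Mourad,
Computing non-repetitive sequences with a computable lefthanded local lemma,
arXiv:2406.10564 (2024).

\bibitem{R}
A.~Yu. Rumyantsev,
Infinite computable version of Lov\'asz Local Lemma,
arXiv:1012.0557 (2010).

\bibitem{RS}
A.~Rumyantsev and A.~Shen,
Probabilistic constructions of computable objects and a computable version of Lov\'asz Local Lemma,
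\emph{Fundamenta Informaticae} 132(1) (2014), 1--14. arXiv:1305.1535.

\bibitem{SS}
A.~D. Scott and A.~D. Sokal,
The repulsive lattice gas, the independent-set polynomial, and the Lov\'asz local lemma,
\emph{J. Stat. Phys.} 118 (2005), 1151--1261. arXiv:cond-mat/0309352.

\bibitem{Sh}
J.~B. Shearer,
On a problem of Spencer,
\emph{Combinatorica} 5 (1985), 241--245.

\bibitem{W}
D.~Weitz,
Counting independent sets up to the tree threshold,
\emph{Proc. STOC 2006}, 140--149.

\end{thebibliography}

\end{document}
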